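# A short proof of ε⁻² stability of the stratified rest state for the inviscid 2D Boussinesq system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurja and Widmayer proved that localized perturbations of size $\varepsilon$ of the stably stratified rest state of the inviscid Boussinesq system on $\mathbb R^2$ stay small, and decay like $t^{-1/2}$, for a time of order $\varepsilon^{-2}$. We give a short proof, valid for a class of data that contains theirs. The nonlinearity is a Jacobian, and a Jacobian gains a factor $|x|^{-1}$ when it is written in terms of the scaling vector field. Its $L^1$ norm is therefore bounded by amplitude times energy, and the ordinary $L^1\to L^\infty$ dispersive estimate closes the argument. No analysis of resonances is needed. The same proof covers the dispersive SQG equation.

## 1. Introduction

### 1.1. Known results

Write the density of an inviscid Boussinesq fluid on $\mathbb R^2$ as $-x_2+\rho$. The equations for $U=(u,\rho)$ are

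$$
\partial_tu+u\cdot\nabla u=-\nabla \pi-\rho e_2,\qquad \partial_t\rho+u\cdot\nabla\rho=u_2,\qquad \operatorname{div}u=0. \tag{1}
$$

Let $\Lambda$ be the Fourier multiplier with symbol $\xi_1/|\xi|$, and let $\nabla^\perp=(-\partial_2,\partial_1)$. We also treat the dispersive SQG equation

$$
\partial_t\Theta+u\cdot\nabla\Theta=-i\Lambda\Theta,\qquad u=\nabla^\perp|\nabla|^{-1}\Theta. \tag{2}
$$

For data of size $\varepsilon$, the local theory [CN] gives a lifespan of order $\varepsilon^{-1}$. Elgindi and Widmayer [EW] found the sharp linear decay rate $t^{-1/2}$ and reached $\varepsilon^{-4/3}$. Wan [W] and Jurja–Ko [JK] weakened the hypotheses needed for that lifespan.

The best known lifespan is $\varepsilon^{-2}$, due to Jurja and Widmayer [JW, Theorems 1.1 and 1.2]. To my knowledge, theirs is the only existing proof. It uses the method of partial symmetries [GHPW, GPW] to propagate two anisotropic norms $B$ and $X$. This requires angular localizations, iterated integration by parts in bilinear oscillatory integrals, normal forms and a long case analysis [JW, §§5–8].

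Del Zotto, Melzi and Xiang [DMX] recently reached $\varepsilon^{-2}$ for a rotating variant, in a regime without three-wave resonances. That regime does not include (1).

### 1.2. Statement

Let $S=x\cdot\nabla$. We write $\Gamma^\alpha$ for a product of $|\alpha|$ operators taken from $\{\partial_1,\partial_2,S\}$, and $\Gamma^{\le j}f$ for the vector of all $\Gamma^\alpha f$ with $|\alpha|\le j$. Put

$$
\|f\|_{j,q}=\|\Gamma^{\le j}f\|_{L^q},\qquad \|f\|_q=\|f\|_{L^q},\qquad \langle t\rangle=1+|t|,
$$

and $k^+=\max(k,0)$, $k^-=\min(k,0)$. Fix an even smooth cutoff $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\varphi(r)=\chi(r)-\chi(2r)$ and $P_k=\varphi(2^{-k}|D|)$.

Throughout, fix a number $\gamma$ and an integer $n$ with

$$
0<\gamma\le1,\qquad n>6(1+1/\gamma). \tag{3}
$$

For example, take $\gamma=1$ and $n=13$. Constants may depend on $\gamma$ and $n$. For scalar or vector functions define

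$$
\|f\|_{\mathcal D}=\sup_{k\in\mathbb Z}2^{(1+\gamma)|k|}\big(\|P_kf\|_\infty+\|P_kSf\|_\infty\big),
$$

$$
\|f\|_Y=\|f\|_{n,2}+\sup_{\tau\in\mathbb R}\langle\tau\rangle^{1/2}\|e^{i\tau\Lambda}f\|_{\mathcal D}.
$$

Let $e^{tL}$ denote the linearized flow.

**Theorem 1.** *There are $c,C>0$ with the following property. Let $U_0=(u_0,\rho_0)$ satisfy $\operatorname{div}u_0=0$ and $\|U_0\|_Y\le\varepsilon$, and let $T=c\varepsilon^{-2}$. Then (1) has a unique solution $U\in C([0,T];H^n)$ with data $U_0$. For $0\le t\le T$,*

$$
\|U(t)\|_{n,2}\le2\varepsilon,\qquad \|e^{-tL}U(t)\|_Y\le4\varepsilon,
$$

$$
\|U(t)\|_\infty+\|\nabla U(t)\|_\infty+\|SU(t)\|_\infty\le C\varepsilon\langle t\rangle^{-1/2}.
$$

*If also $U_0\in H^{N_0}$ for an integer $N_0\ge n$, then $U\in C([0,T];H^{N_0})$ and $\|U(t)\|_{H^{N_0}}\le C_{N_0}\|U_0\|_{H^{N_0}}$. The same statements hold for (2), with $U=\Theta$.*

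Theorems 1.1 and 1.2 of [JW] assert that a norm $Y$ with these properties exists, so Theorem 1 proves them. As in [JW, Remark 2.6], smallness in $Y$ at later times refers to the profile $e^{-tL}U(t)$.

The next proposition gives explicit classes of admissible data. The norms $B$ and $X$ of [JW] are recalled in Section 5. The norm $X$ depends on a parameter $\beta>0$.

**Proposition 2.**

(a) *$\|f\|_Y\lesssim\|f\|_{n,2}+\|f\|_{5,1}$.*

(b) *If $\beta>0$ and $\gamma=\beta/(2+2\beta)$, then*

$$
\|f\|_Y\lesssim\|f\|_{H^n}+\sum_{a\le n}\|S^af\|_2+\sum_{a\le3}\big(\|S^af\|_B+\|S^af\|_X\big).
$$

The detailed Theorems 2.4 and 2.5 of [JW] assume, in particular, that the right side of (b) is small. The functions concerned are $f=|\nabla|^{-1}\operatorname{curl}u_0\pm\rho_0$, or $f=\Theta_0$. Here (3) reads $n>18+12/\beta$, whereas [JW] assumes many more than $\beta^{-2}$ derivatives and powers of $S$. The data $U_0$ are recovered from these functions by Riesz transforms, which are bounded on $Y$. So those two theorems follow as well.

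We do not propagate $B$ and $X$ themselves, which are the bootstrap norms of [JW]. The norm $Y$ takes their place. Part (b) serves only for this comparison and is not used in the proof of Theorem 1.

### 1.3. What is new

Write

$$
A=\|U\|_{\mathcal D}\quad\text{(amplitude)},\qquad E=\|U\|_{n,2}\quad\text{(energy)}.
$$

To use the dispersive estimate in Duhamel's formula, one needs the nonlinearity in $L^1$. The obvious bound is $E^2$, and it leads to the lifespan $\varepsilon^{-4/3}$. The new ingredient is the fixed-time inequality

$$
\|u\cdot\nabla U\|_{5,1}\lesssim AE. \tag{4}
$$

It follows from a pointwise identity, interpolation and Hölder's inequality, and it replaces all of [JW, §§5–8]. The proof also needs only $13$ derivatives, compared with the unoptimized $N_0\sim10^9$ of [JW].

The remaining ingredients are known, and we include their proofs. The dispersive estimate is from [EW]. Energy estimates with $S$ are used in [GHPW, GPW, JW]. Coupling $L^1\to L^\infty$ decay with energy estimates is classical [KP]. The pointwise identity is an analogue of Klainerman's identities for the null forms of wave equations [K]. No result of [JW] is used.

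## 2. Standard tools

### 2.1. A common form of the equations

A *multiplier of degree $d$* is an operator $a(D)$ whose symbol is smooth away from $0$ and positively homogeneous of degree $d$.

For (1), let $\mathbb P$ act as the Leray projection on $u$ and as the identity on $\rho$. Its symbol projects $\mathbb C^3$ onto the span of $v=(\xi^\perp/|\xi|,0)$ and $v'=(0,0,1)$. The linear part $LU=\mathbb P(-\rho e_2,u_2)$ sends $v$ to $\Lambda v'$ and $v'$ to $-\Lambda v$. Hence $v\mp iv'$ are orthogonal eigenvectors with eigenvalues $\pm i\Lambda$. Let $\Pi_\pm$ be the orthogonal projections onto them. For (2), take $\Pi_+=0$ and $\Pi_-=1$.

Both equations then read

$$
\partial_tU=LU-\mathbb P(u\cdot\nabla U),\qquad U=\mathbb PU,\qquad u=\nabla^\perp b(D)U. \tag{5}
$$

Here $\mathbb P=\Pi_++\Pi_-$, and $L=i\Lambda(\Pi_+-\Pi_-)$ is skew-adjoint. The $\Pi_\pm$ have degree $0$, and $b(D)$ has degree $-1$.

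Since $\widehat{Sf}=-(2+\xi\cdot\nabla_\xi)\hat f$, we have $[S,a(D)]=-(\xi\cdot\nabla a)(D)$. Thus multipliers of degree $0$, including $e^{it\Lambda}$, commute with every $\Gamma^\alpha$. For $a(D)$ of degree $d$, scaling and the same commutator formula give

$$
\|a(D)P_kf\|_\infty\lesssim2^{dk}\|P_kf\|_\infty,\qquad \|a(D)P_kf\|_{n,2}\lesssim2^{dk}\|f\|_{n,2}. \tag{6}
$$

Each fixed multiplier of degree $0$ is therefore bounded for the norms $\|\cdot\|_{n,2}$, $\mathcal D$ and $Y$. The map $U\mapsto u$ has degree $0$, and $\sum_k(1+2^k)2^{-(1+\gamma)|k|}<\infty$. Hence

$$
\|(u,U)\|_{1,\infty}\lesssim A,\qquad \|(u,U)\|_{n,2}\lesssim E. \tag{7}
$$

### 2.2. Dispersion

**Lemma 3.** *For all $t\in\mathbb R$, $\ \|e^{it\Lambda}f\|_{\mathcal D}\lesssim\langle t\rangle^{-1/2}\|f\|_{5,1}$.*

*Proof.* Let $\tilde\varphi$ be smooth, supported in $[\frac14,4]$, and equal to $1$ on $[\frac12,2]$. In polar coordinates, the kernel of $e^{it\Lambda}\tilde\varphi(|D|)$ is

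$$
\mathcal K_t(x)=\frac1{4\pi^2}\int_{1/4}^4\int_{\mathbb S^1}e^{i(rx+te_1)\cdot\omega}\,d\omega\;\tilde\varphi(r)\,r\,dr.
$$

It is uniformly bounded. The Bessel bound $|\int_{\mathbb S^1}e^{iy\cdot\omega}d\omega|\lesssim|y|^{-1/2}$ also gives

$$
|\mathcal K_t(x)|\lesssim\int_{1/4}^4|rx_1+t|^{-1/2}dr\lesssim|t|^{-1/2}.
$$

Indeed, if $|x_1|\le|t|/8$ then $|rx_1+t|\ge|t|/2$, and otherwise the integral is $O(|x_1|^{-1/2})$. By scaling,

$$
\|P_ke^{it\Lambda}f\|_\infty\lesssim\langle t\rangle^{-1/2}2^{2k}\|P_kf\|_1\lesssim\langle t\rangle^{-1/2}2^{-2|k|}\|f\|_{W^{4,1}}.
$$

Apply this to $f$ and $Sf$, and use $\gamma\le1$. ∎

This also proves Proposition 2(a).

### 2.3. Interpolation

**Lemma 4 (Gagliardo–Nirenberg).** *For integers $m\ge1$ and $0\le j\le m$,*

$$
\|f\|_{j,\,2m/j}\lesssim\|f\|_\infty^{1-j/m}\|f\|_{m,2}^{j/m}.
$$

*Proof.* We may assume that $f$ is real, scalar and nonzero, and that both norms on the right are finite. Put $q_j=2m/j$ and $a_j=\|f\|_{j,q_j}$. All $a_j$ are finite, because $H^1\subset L^q$ for $2\le q<\infty$.

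Let $1\le j\le m-1$ and $q=q_j$, so that $2/q=1/q_{j-1}+1/q_{j+1}$. Take $g=\Gamma^\alpha f$ with $|\alpha|\le j-1$, and $Z\in\{\partial_1,\partial_2,S\}$. Integration by parts and Hölder's inequality give

$$
\int|Zg|^q=-\int g\,\big((q-1)Z^2g+(\operatorname{div}Z)Zg\big)|Zg|^{q-2}\lesssim a_{j-1}a_{j+1}\|Zg\|_q^{q-2}.
$$

There is no contribution from infinity, since $g|Zg|^{q-1}\in L^1$ and $Z[\chi(|x|/R)]\to0$ boundedly as $R\to\infty$. Hölder's inequality also gives $\|f\|_q^2\le a_{j-1}a_{j+1}$.

Thus $a_j^2\le Ca_{j-1}a_{j+1}$. This says that $j\mapsto\log a_j+\frac12j^2\log C$ is convex, and the claim follows. ∎

### 2.4. Energy and local existence

Let $\mathcal H$ be the Hilbert space of real $U=\mathbb PU$ with $\|U\|_{n,2}<\infty$.

**Lemma 5.** *For $U_0\in\mathcal H$, equation (5) has a maximal solution $U\in C([0,T^*);\mathcal H)$, which is unique in $C_tH^3$. If $T^*<\infty$, then $E(t)\to\infty$ as $t\to T^*$. Moreover,*

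$$
E(t)\le E(0)\exp\Big(C\int_0^t\|(u,U)(s)\|_{1,\infty}\,ds\Big). \tag{8}
$$

*The same holds with $H^{N_0}$ and its norm in place of $\mathcal H$ and $E$, for any integer $N_0\ge3$. In that case the norm in the exponent is that of $W^{1,\infty}$.*

*Proof.* For $|\alpha|\le n$, the function $V=\Gamma^\alpha U$ satisfies $V=\mathbb PV$ and

$$
\partial_tV+\mathbb P(u\cdot\nabla V)-LV=-\mathbb P[\Gamma^\alpha,u\cdot\nabla]U. \tag{9}
$$

Put $G=\Gamma^{\le1}(u,U)$. The Leibniz rule and $[\partial_i,S]=\partial_i$ give

$$
|[\Gamma^\alpha,u\cdot\nabla]U|\lesssim\sum_{i+j=n-1}|\Gamma^{\le i}G|\,|\Gamma^{\le j}G|.
$$

By Hölder's inequality and Lemma 4 with $m=n-1$,

$$
\|[\Gamma^\alpha,u\cdot\nabla]U\|_2\lesssim\|G\|_\infty\|G\|_{n-1,2}\lesssim\|(u,U)\|_{1,\infty}E. \tag{10}
$$

Pair (9) with $V$. Since $L$ is skew-adjoint and $\operatorname{div}u=0$, we obtain (8).

For existence, and to justify this computation, we run the usual mollifier construction [MB, §3.2] in $\mathcal H$. With $J=\chi(h|D|)$, the equation $\partial_tU=LU-\mathbb PJ(u\cdot\nabla JU)$ is an ODE in $\mathcal H$. We have

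$$
\begin{aligned}
\Gamma^\alpha J(u\cdot\nabla JU)={}&J(u\cdot\nabla JV)+J[\Gamma^\alpha,u\cdot\nabla]JU\\
&+J\big(u\cdot\nabla[\Gamma^\alpha,J]U\big)+[\Gamma^\alpha,J](u\cdot\nabla JU).
\end{aligned}
$$

The first term is orthogonal to $V$. The operator $[\Gamma^\alpha,J]$ is a sum of multipliers, bounded uniformly in $h$, composed with operators $\Gamma^{\alpha'}$ with $|\alpha'|\le n-1$. By the proof of (10) and Sobolev embedding, the other three terms are $O(E^2)$ in $L^2$.

The approximate solutions are therefore bounded in $\mathcal H$ for a time $\gtrsim1/E(0)$, uniformly in $h$. The usual $L^2$ estimate for differences gives convergence in $C_tL^2$ as $h\to0$, and also uniqueness. The limit lies in $L^\infty_t\mathcal H$ and satisfies (9).

Since $u$ is Lipschitz, Friedrichs' lemma gives $[J,u\cdot\nabla]V\to0$ in $L^1_tL^2$. Applying $J$ to (9) then shows that $V\in C_tL^2$ and justifies the pairing. The lower bound on the existence time gives the blow-up criterion.

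For $H^{N_0}$, omit $S$ here and in Lemma 4. ∎

## 3. The nonlinearity in $L^1$

**Proposition 6.** *Let $u=\nabla^\perp b(D)U$, and suppose that $A=\|U\|_{\mathcal D}$ and $E=\|U\|_{n,2}$ are finite. Then $\|u\cdot\nabla U\|_{5,1}\lesssim AE$.*

*Proof.* Assume $U\ne0$, and put $R=E/A$ and $q=n/3$. By (3),

$$
q>4,\qquad \sigma:=(1+\gamma)(1-2/q)>1.
$$

**Step 1: $L^q$ bounds.** Let $\psi_k=b(D)P_kU$. By (6),

$$
\|\psi_k\|_\infty\lesssim2^{-k-(1+\gamma)|k|}A,\qquad \|\psi_k\|_{n,2}\lesssim2^{-k}E.
$$

Lemma 4 with $j=6$ and $m=n$ gives

$$
\|U\|_{6,q}\lesssim A^{1-2/q}E^{2/q}=AR^{2/q},\qquad \|\psi_k\|_{6,q}\lesssim2^{-k-\sigma|k|}AR^{2/q}.
$$

Since $\sigma>1$, the series $\psi=\sum_k\psi_k$ converges. It defines a stream function, $u=\nabla^\perp\psi$, and

$$
\|\psi\|_{6,q}+\|U\|_{6,q}\lesssim AR^{2/q}. \tag{11}
$$

**Step 2: a pointwise bound.** Let $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. Then $u\cdot\nabla U=\{\psi,U\}$, componentwise. Expanding both sides verifies the vector identity

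$$
x\,\{f,g\}=(Sg)\,\nabla^\perp f-(Sf)\,\nabla^\perp g. \tag{12}
$$

The vector fields preserve the Jacobian structure:

$$
\partial_i\{f,g\}=\{\partial_if,g\}+\{f,\partial_ig\},\qquad S\{f,g\}=\{Sf,g\}+\{f,Sg\}-2\{f,g\}.
$$

So each $\Gamma^\alpha\{\psi,U\}$ with $|\alpha|\le5$ is a linear combination of Jacobians $\{\Gamma^{\alpha'}\psi,\Gamma^{\alpha''}U\}$ with $|\alpha'|+|\alpha''|\le5$. Applying (12) to each of them gives

$$
|\Gamma^{\le5}(u\cdot\nabla U)|\lesssim\frac1{|x|}\,|\Gamma^{\le6}\psi|\,|\Gamma^{\le6}U|. \tag{13}
$$

**Step 3: Hölder's inequality.** Define $r_1<2<r_2$ by $1/r_1=1-2/q$ and $1/r_2=1/2-1/q$. Then

$$
\big\||x|^{-1}\big\|_{L^{r_1}(|x|<R)}\lesssim R^{1-4/q},\qquad \big\||x|^{-1}\big\|_{L^{r_2}(|x|>R)}\lesssim R^{-2/q}.
$$

Integrate (13) over these two regions and use (11):

$$
\begin{aligned}
\|u\cdot\nabla U\|_{5,1}&\lesssim R^{1-4/q}\|\psi\|_{6,q}\|U\|_{6,q}+R^{-2/q}\|\psi\|_{6,q}\|U\|_{6,2}\\
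&\lesssim RA^2+AE=2AE.\qquad\blacksquare
\end{aligned}
$$

## 4. Proof of Theorem 1

Let $U$ be the maximal solution from Lemma 5, and let $T=c\varepsilon^{-2}$. Suppose that $T_1\le T$, that $T_1<T^*$, and that $E\le2\varepsilon$ on $[0,T_1]$. We improve this bound when $c$ is small.

Put $\mathcal N=u\cdot\nabla U$. By Duhamel's formula, the profile is

$$
F(t):=e^{-tL}U(t)=U_0-\sum_\pm\int_0^te^{\mp is\Lambda}\Pi_\pm\mathcal N(s)\,ds.
$$

Define

$$
K=\sup_{0\le t\le T_1}\ \sup_{\tau\in\mathbb R}\ \langle\tau\rangle^{1/2}\|e^{i\tau\Lambda}F(t)\|_{\mathcal D}.
$$

By Lemma 3 and the boundedness of $\Pi_\pm$ on $\mathcal D$,

$$
K\le\varepsilon+C\sup_{\tau\in\mathbb R}\int_0^{T_1}\frac{\langle\tau\rangle^{1/2}}{\langle\tau-s\rangle^{1/2}}\,\|\mathcal N(s)\|_{5,1}\,ds. \tag{14}
$$

The fraction is at most $\langle s\rangle^{1/2}$, and Cauchy–Schwarz gives $\|\mathcal N\|_{5,1}\lesssim E^2$. So $K$ is finite. Since $U(s)=\sum_\pm\Pi_\pm e^{\pm is\Lambda}F(s)$, we have

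$$
A(s)\lesssim K\langle s\rangle^{-1/2}. \tag{15}
$$

Proposition 6 now gives $\|\mathcal N(s)\|_{5,1}\lesssim\varepsilon K\langle s\rangle^{-1/2}$. Insert this in (14) and use $\langle\tau\rangle^{1/2}\le\langle\tau-s\rangle^{1/2}+\langle s\rangle^{1/2}$:

$$
K\le\varepsilon+C\varepsilon K\sup_\tau\int_0^{T}\big(\langle s\rangle^{-1/2}+\langle\tau-s\rangle^{-1/2}\big)\,ds\le\varepsilon+C'\varepsilon\sqrt T\,K.
$$

Since $\varepsilon\sqrt T=\sqrt c$, we get $K\le2\varepsilon$ for small $c$. Then (7), (8) and (15) give

$$
E(t)\le\varepsilon\exp(C''\sqrt c)\le\tfrac32\varepsilon\qquad(0\le t\le T_1),
$$

after decreasing $c$ once more.

By continuity of $E$ and the blow-up criterion, $T^*>T$ and these bounds hold with $T_1=T$. The decay estimate follows from (7) and (15). The operator $e^{-tL}$ is unitary and commutes with every $\Gamma^\alpha$, so $\|F(t)\|_Y\le E(t)+K\le4\varepsilon$.

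Finally, $\int_0^T\|(u,U)\|_{W^{1,\infty}}\,ds\lesssim\sqrt c$. The statement about $H^{N_0}$ therefore follows from uniqueness and the last part of Lemma 5. ∎

## 5. The data of Jurja and Widmayer

We prove Proposition 2(b), which is a purely linear statement.

For integers $k$ and $p\le0$, let $P_{k,p}$ have symbol $\varphi(2^{-k}|\xi|)\,\varphi(2^{-p}|\xi_2|/|\xi|)$. For $l\ge0$, let $R_l$ and $R_{\le l}$ multiply the $m$-th angular Fourier mode by $\varphi(2^{-l}m)$ and $\chi(2^{-l}m)$ respectively. These two operators commute with the Fourier transform. The norms of [JW] are

$$
\|f\|_B=\sup_{k,p}2^{4k^+-k^-/2-p/2}\|P_{k,p}f\|_2,
$$

$$
\|f\|_X=\sup_{k,\ l+p\ge0}2^{4k^+-p/2+(1+\beta)(l+p)}\|P_{k,p}R_lf\|_2,
$$

where $R_l$ is read as $R_{\le l}$ when $l+p=0$. The particular choice of dyadic cutoffs plays no role below.

Normalize the right side of Proposition 2(b) to be $1$.

**Step 1: mixed derivatives.** The operator $S+1$ is skew-adjoint on $L^2$. The spectral theorem therefore gives $\|S^ag\|_2\le\|g\|_2^{1-a/n}\|S^ng\|_2^{a/n}$. For $j+a\le n$, Young's inequality yields

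$$
\|\nabla^jS^aP_kf\|_2\lesssim2^{(n-a)k^+}\|S^aP_kf\|_2\lesssim2^{nk^+}\|P_kf\|_2+\|S^nP_kf\|_2.
$$

Iterated commutators of $S$ with $P_k$ are uniformly bounded multipliers supported in the same annulus. Summing the squares over $k$ gives $\|f\|_{n,2}\lesssim1$.

It remains to show that

$$
\sum_{a\le2}\big(\|S^af\|_B+\|S^af\|_X\big)\le1\quad\Longrightarrow\quad\|P_ke^{it\Lambda}f\|_\infty\lesssim2^{-(1+\gamma)|k|}\langle t\rangle^{-1/2}. \tag{16}
$$

Applying (16) to $f$ and $Sf$ then finishes the proof.

Fix $k$, write $\omega=(\cos\theta,\sin\theta)$, and put

$$
g(r,\theta)=2^{k+4k^+}\varphi(r)\hat f(2^kr\omega),\qquad \mu=2^{k^-/2},\qquad \nu=\mu^{\beta/(1+\beta)}=2^{\gamma k^-}.
$$

Note that $\mu\le\nu\le1$. For $p\le0$, the set $I_p=\{\theta:2^{p-1}\le|\sin\theta|\le2^p\}$ consists of at most four arcs, each of length comparable to $2^p$. Norms over $I_p$ are taken on $\mathbb R_+\times I_p$ with the measure $dr\,d\theta$.

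**Step 2: angular variation.** We claim that

$$
2^{-p}\|\partial_r^ag\|_{L^1(I_p)}+\|\partial_\theta\partial_r^ag\|_{L^1(I_p)}\lesssim\nu\qquad(a=0,1,2). \tag{17}
$$

We prove this for $a=0$, using only $\|f\|_B+\|f\|_X\le1$ and that $\varphi$ is a smooth bump on $[\frac12,2]$. The other cases follow, because $\partial_r^ag$ is a sum of functions of the same form built from $f$, $Sf$ and $S^2f$.

The $B$ norm gives $\|g\|_{L^2(I_{p'})}\lesssim\mu2^{p'/2}$ for all $p'\le0$. By Cauchy–Schwarz, this bounds the first term of (17). Summing over $p'$, it also gives

$$
\|wg\|_2\lesssim\mu2^{p/2},\qquad\text{where } w(\theta)=(1+2^{-p}|\sin\theta|)^{-1}.
$$

Write $g=\sum_{j\ge0}g_j$, with $g_0=R_{\le-p}\,g$ and $g_j=R_{j-p}\,g$ for $j\ge1$. Put $l=j-p$. Then $g_j=\kappa*g$ and $\partial_\theta g_j=2^l\tilde\kappa*g_j$, where the convolutions are on the circle. By Poisson summation,

$$
|\kappa(y)|+|\tilde\kappa(y)|\lesssim2^l(1+2^l|y|)^{-4}\qquad(|y|\le\pi).
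$$

Since $w(\theta)\le(1+2^l|y|)\,w(\theta-y)$, Minkowski's inequality gives $\|wg_j\|_2\lesssim\mu2^{p/2}$. On the larger set $I_p^*=\{2^{p-2}\le|\sin\theta|\le2^{p+1}\}$ we therefore have

$$
\|g_j\|_{L^2(I_p^*)}\lesssim2^{p/2}\min\{\mu,\,2^{-(1+\beta)j}\}.
$$

The second entry of the minimum comes from the $X$ norm when $j\ge3$, and from $\mu\le1$ when $j<3$.

Split $\tilde\kappa$ at $|y|=2^{p-2}$. For $\theta\in I_p$, the inner part sees $g_j$ only on $I_p^*$. For the outer part, use the weighted Minkowski inequality again, together with

$$
\int_{|y|>2^{p-2}}(1+2^l|y|)\,|\tilde\kappa(y)|\,dy\lesssim2^{-2j}.
$$

This gives

$$
\|\partial_\theta g_j\|_{L^1(I_p)}\lesssim2^{p/2}\|\partial_\theta g_j\|_{L^2(I_p)}\lesssim\min\{2^j\mu,\,2^{-\beta j}\}+2^{-j}\mu.
$$

Sum over $j$, splitting the sum where $2^{-(1+\beta)j}=\mu$. The result is $O(\nu)$, which proves (17).

Applying (17) on each arc of each $I_p$, we also obtain

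$$
\int|\partial_r^ag(r,\theta)|\,dr\lesssim\nu\qquad(a\le2,\ \sin\theta\ne0). \tag{18}
$$

**Step 3: the oscillatory integral.** Fix $x$ and let $z(\theta)=2^kx\cdot\omega$. Then

$$
P_ke^{it\Lambda}f(x)=\frac{2^{k-4k^+}}{4\pi^2}\int_0^{2\pi}e^{it\cos\theta}h(\theta)\,d\theta,\qquad h(\theta)=\int e^{irz(\theta)}g(r,\theta)\,r\,dr.
$$

By (18), $|h|\lesssim\nu$. Differentiate $h$. In the term containing $z'$, integrate by parts twice in $r$ when $|z|\ge1$, and use (18):

$$
|h'(\theta)|\lesssim\nu\,\frac{|z'(\theta)|}{1+z(\theta)^2}+\int|\partial_\theta g(r,\theta)|\,dr.
$$

The circle splits into two arcs on which $z$ is monotone, so $\int|z'|(1+z^2)^{-1}d\theta\le2\pi$. Together with (17), this gives $\int_{I_p}|h'|\lesssim\nu$.

On each arc of $I_p$, either estimate the integral directly, or integrate by parts once using $e^{it\cos\theta}=(-it\sin\theta)^{-1}\partial_\theta e^{it\cos\theta}$. The supremum and the variation of $h/\sin\theta$ on the arc are $O(2^{-p}\nu)$. Hence

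$$
\Big|\int_0^{2\pi}e^{it\cos\theta}h\,d\theta\Big|\lesssim\nu\sum_{p\le0}\min\{2^p,\,2^{-p}|t|^{-1}\}\lesssim\nu\langle t\rangle^{-1/2}.
$$

Since $2^{k-4k^+}\nu\le2^{-(1+\gamma)|k|}$, this proves (16) and Proposition 2(b). ∎
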